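\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[small]{titlesec}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\Iso}{\mathsf{Iso}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

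\begin{document}
\title{Cover times for random walk on dynamical percolation:\\ all densities and Gumbel fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random walk on dynamical percolation on $\Z_n^d$ with density $p$ and refresh rate $\mu\le1$. Markering found the order of its cover time for $p<p_c$. For $d\ge3$ we show that at every density, including $p_c$, the cover time has order $n^d\log n/(\mu r)$, where $r$ is the mean number of vertices visited in time $1/\mu$. For $p>p_c$ and $d\ge2$ we show that its order is that of the simple random walk cover time plus $(\log n)/\mu$. For $d\ge3$ we also prove that the cover time has Gumbel fluctuations. This holds for all $\mu$ if $p<p_c$, for $\mu\gg n^{-d}\log n$ if $p>p_c$, and for $\mu$ above a small negative power of $n$ if $p=p_c$.
\end{abstract}

\section{Introduction}

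\emph{Random walk on dynamical percolation} is the following process, due to Peres, Stauffer and Steif \cite{PSS}. Let $V=\Z_n^d$ and $N=n^d$. The edges of the torus are resampled independently at rate $\mu\in(0,1]$, and a resampled edge is open with probability $p$. The configuration $\eta_t$ of open edges at time $t$ is the \emph{environment}. A walker $X$ picks a uniform incident edge at rate $1$ and crosses it if it is open. The \emph{full system} $M_t=(X_t,\eta_t)$ is a Markov chain. It is reversible with respect to $m=u\times\pi_p$, where $u$ is uniform on $V$ and $\pi_p$ is Bernoulli bond percolation. Subscripts on $\P$ and $\E$ give the initial condition, and without subscripts the initial law is $m$.

Let $\sigma_y$ and $\sigma_S$ be the times at which $X$ first visits a vertex $y$ and a set $S$. Let $\cR[s,t]$ be the set of vertices visited during $[s,t]$. We put
\[
\taucov=\max_{y\in V}\sigma_y,\qquad \tcov=\max_{x,\eta}\E_{x,\eta}[\taucov],\qquad \thit=\max_{x,y}\E_{x,\pi_p}[\sigma_y].
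\]
Let $p_c=p_c(d)$ be the critical density of $\Z^d$. For $p<p_c$, the orders of the mixing time and of $\thit$ were found in \cite{PSS}, and that of the cover time was found by Markering.

\begin{theorem}[{\cite[Theorem 1.3]{Mar}}]\label{th:old}
Let $p\in(0,p_c)$. Uniformly in $n$ and $\mu\le1$, the order of $\tcov$ is $n^2/\mu$ for $d=1$, $n^2(\log n)^2/\mu$ for $d=2$, and $n^d(\log n)/\mu$ for $d\ge3$.
\end{theorem}

Much less is known for $p\ge p_c$. Hermon and Sousi \cite{HS} compared the model with simple random walk for all $p$. Their hitting time bounds, combined with Matthews' inequality \cite{Mat}, extend the upper bounds of Theorem~\ref{th:old} to every $p$. For $p>p_c$ the factor $1/\mu$ in these bounds turns out to be wasteful. Peres, Sousi and Steif \cite{PSoS} bounded supercritical mixing and exit times up to polylogarithmic factors, and Gu et al.\ \cite{Gu} studied the mean squared displacement for $p\ge p_c$. We know of no matching bounds on $\tcov$ for $p\ge p_c$ and $\mu\to0$, and of no sharp asymptotics for any $p\in(0,1)$.

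Our results are stated in terms of
\[
H:=\E[\sigma_0],\qquad r:=\E\big[|\cR[0,1/\mu]|\big],\qquad
\gamma_n:=\begin{cases}\log n,&d=2,\\ 1,&d\ge3.\end{cases}
\]
Note that $1\le r\le\min\{N,1+1/\mu\}$. The first theorem makes no reference to $p_c$.

\begin{theorem}[Cover time bounds at all densities]\label{th:all}
Let $d\ge2$ and $\eps>0$. There are positive constants $c,C,n_0$, depending only on $d$ and $\eps$, such that for all $n\ge n_0$, $p\in[\eps,1-\eps]$ and $\mu\le1$,
\[
c\,\frac{n^d\log n}{\mu r}\le\tcov\le C\gamma_n\frac{n^d\log n}{\mu r}
\qquad\text{and}\qquad
c\,\frac{n^d}{\mu r}\le H\le C\gamma_n\frac{n^d}{\mu r}.
\]
In particular, for $d\ge3$ the cover time has order $H\log n$, uniformly in $p\in[\eps,1-\eps]$ and $\mu\le1$.
\end{theorem}

For $p<p_c$ the quantity $r$ is bounded, so this contains the case $d\ge3$ of Theorem~\ref{th:old}. Above $p_c$ we find the order explicitly.

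\begin{theorem}[Supercritical cover time]\label{th:super}
Let $d\ge2$ and $p\in(p_c,1)$. There are positive constants $c,C,n_0$, depending only on $d$ and $p$, such that for all $n\ge n_0$ and $\mu\le1$,
\[
c\Big(\gamma_nn^d+\frac1\mu\Big)\log n\le\tcov\le C\Big(\gamma_nn^d+\frac1\mu\Big)\log n.
\]
\end{theorem}

For $d\ge3$ we also remove the unspecified constants and find the fluctuations.

\begin{theorem}[Gumbel fluctuations]\label{th:gumbel}
Let $d\ge3$ and $p\in(0,1)$. There is $\beta=\beta(d,p)>0$ with the following property. Let $\mu=\mu_n\le1$, and assume one of the following:
\begin{itemize}
\item[(a)] $p<p_c$;
\item[(b)] $p>p_c$ and $\mu n^d/\log n\to\infty$;
\item[(c)] $\mu\ge n^{-\beta}$ for all $n$.
\end{itemize}
Then for every $z\in\mathbb R$,
\[
\lim_{n\to\infty}\P_{0,\pi_p}\big(\taucov\le H(\log n^d+z)\big)=\exp(-e^{-z}).
\]
Moreover, $\thit=(1+o(1))H$ and $\tcov=(1+o(1))\,\thit\log n^d$.
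\end{theorem}

Thus Matthews' upper bound, used in \cite{Mar}, is asymptotically an equality. For simple random walk the Gumbel limit is due to Belius \cite{Bel}. Berestycki, Hermon and Teyssier \cite{BHT} characterised the bounded-degree vertex-transitive graphs on which it holds.

\begin{remark}
The following questions are not settled here.
\begin{itemize}
\item At $p_c$, Theorem~\ref{th:all} reduces the problem to the order of $r$, which we do not compute. For $d=2$ and $p=p_c$ our bounds may differ by a factor $\log n$ when $\mu\to0$.
\item We obtain no sharp constants for $d\le2$.
\item We expect, but do not prove, that the condition on $\mu$ in (b) is necessary. Heuristically, the time spent in finite clusters before covering fluctuates by $\sqrt{N(\log n)/\mu}$. This is $o(N)$ exactly under that condition.
\end{itemize}
\end{remark}

\subsection{Overview of the proof and outline}

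The proofs in \cite{PSS,Mar} rely on regeneration times whose control, uniformly in $\mu$, needs $p<p_c$. We work instead with the Dirichlet form of the full system.

Section~\ref{sec:upper} proves the upper bounds by estimating the principal eigenvalue of the system killed at a vertex. The main step shows that a function of small energy varies little over the range $\cR[0,1/\mu]$. We turn this into a Poincar\'e inequality with a gain of a factor $r$. For $p>p_c$ we give a separate argument using flows on large clusters.

Section~\ref{sec:lower} proves the lower bound of Theorem~\ref{th:all}. A vertex stays unvisited if it is isolated whenever the walk is next to it. Weighting this event by the inverse of its probability gives variables to which the second moment method applies at every density. Section~\ref{sec:d2} uses the same method with a different weight to gain the extra logarithm for $d=2$.

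Section~\ref{sec:gumbel} proves Theorem~\ref{th:gumbel}. As in \cite{BHT}, we compute moments of the uncovered set from the Aldous--Brown approximation \cite{AB}. Heat kernel bounds are not available here, and we replace them with energy estimates.

Throughout, $n$ is large. The constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $d$ and $\eps$, or on $d$ and $p$ when $p$ is fixed.

\section{Upper bound}\label{sec:upper}

\subsection{The Dirichlet form}

For a function $f(x,\eta)$ let $\bar f(x)=\E f(x,\eta)$ and $\|f\|^2=\sum_x\E f(x,\eta)^2$, where $\eta\sim\pi_p$. Thus $\|f\|^2=N\,m(f^2)$. With this normalisation, the generator $\cL$ of $M$ has Dirichlet form
\[
\cE(f)=\frac1{2d}\E[\cE_\eta(f)]+\mu\sum_x\sum_e\E[\Var_ef(x,\cdot)],
\qquad
\cE_\eta(f):=\sum_{xy\text{ open}}(f(x,\eta)-f(y,\eta))^2,
\]
where $\Var_e$ is the variance over the state of the edge $e$. For $g\colon V\to\mathbb R$ let $\cD(g)=\sum_{xy}(g(x)-g(y))^2$, summed over all edges. Then
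\begin{equation}\label{eq:basic}
\sum_x\Var f(x,\cdot)\le\frac{\cE(f)}\mu,\qquad \cD(\bar f)\lesssim\frac{\cE(f)}\mu.
\end{equation}
The first bound is the Efron--Stein inequality. The second follows from it by summing
\[
p(\bar f(x)-\bar f(y))^2\le3\E\big[\eta(xy)(f(x,\eta)-f(y,\eta))^2\big]+3\Var f(x,\cdot)+3\Var f(y,\cdot).
\]
Let $\trel$ be the best constant in $\|f-m(f)\|^2\le\trel\,\cE(f)$. By \eqref{eq:basic} and the Poincar\'e inequality on $V$ we have $\trel\lesssim n^2/\mu$, a bound first proved for all $p$ in \cite{HS}. The function $f=\eta(e)$ shows that $\trel\ge1/\mu$.

For $S\subset V$ let $\lambda(S)$ be the minimum of $\cE(f)/\|f\|^2$ over nonzero $f$ that vanish whenever $x\in S$. Put $\lambda=\lambda(\{0\})$. We use the Aldous--Brown inequalities \cite{AB}:
\begin{equation}\label{eq:AB}
(1-\lambda(S)\trel)\,e^{-\lambda(S)t}\le\P(\sigma_S>t)\le e^{-\lambda(S)t}.
\end{equation}
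They follow from the spectral decomposition of the killed chain, since a minimiser with $m(f^2)=1$ has $m(f)^2\ge1-\lambda(S)\trel$. Integrating gives $1/\lambda-\trel\le H\le1/\lambda$.

\begin{lemma}\label{le:start}
We have $\tcov\lesssim(1/\mu+1/\lambda)\log n$. Moreover, there is $t_1\lesssim\trel\log n$ such that, from any initial state, the law of $M_{t_1}$ is within $N^{-2}$ of $m$ in total variation.
\end{lemma}

\begin{proof}
Let $t_0=\mu^{-1}\log(2dN/\eps)$. From any initial state, the law of $\eta_{t_0}$ has density at most $(1+e^{-\mu t_0}/\eps)^{dN}\le2$ with respect to $\pi_p$. So the law of $M_{t_0}$ has density at most $2N$ with respect to $m$. A union bound and \eqref{eq:AB} give $\P_{x,\eta}(\taucov>t_0+t)\le2N^2e^{-\lambda t}$, which proves the first claim. The second follows from contraction in $L^2(m)$, with $t_1=t_0+3\trel\log N$.
\end{proof}

\subsection{Hitting times and the range}

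\begin{proposition}\label{pr:range}
For $d\ge2$ we have $1/\lambda\lesssim\gamma_nN/(\mu r)$.
\end{proposition}

We first prove an inequality on the static torus. Call a function or measure on $V$ \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. For a measure $\kappa$ on $V$ put $\cD_\kappa(g)=\sum_{x,z}\kappa(z)(g(x+z)-g(x))^2$.

\begin{lemma}\label{le:fourier}
Let $\kappa$ be a probability measure on $V$ with all atoms at most $1/s$. For every symmetric $g\colon V\to\mathbb R$,
\[
\frac sN\sum_xg(x)^2\lesssim s\sum_z\kappa(z)g(z)^2+\gamma_n\big(\cD_\kappa(g)+\cD(g)\big).
\]
\end{lemma}

The proof counts the frequencies at which $\cD_\kappa+\cD$ is small. It does so through sumsets of level sets, an idea that goes back to Hal\'asz \cite{Hal}.

\begin{proof}
Symmetrising $\kappa$ changes neither side, so assume that $\kappa$ is symmetric. Note that $s\le N$. For frequencies $\theta\in(\frac{2\pi}n\Z)^d$, taken in $(-\pi,\pi]^d$, let
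\[
w(\theta)^2=1-\hat\kappa(\theta)+\sum_i(1-\cos\theta_i),
\qquad\text{so that}\qquad
\cD_\kappa(g)+\cD(g)=\frac2N\sum_\theta w(\theta)^2|\hat g(\theta)|^2.
\]
Up to a constant, $w(\theta)$ is an $L^2$ norm of $z\mapsto1-e^{i\theta\cdot z}$, so $w$ is subadditive. It is also symmetric, and $|\theta_i|\le3w(\theta)$. By Parseval's identity, $\sum_\theta\hat\kappa(\theta)^2\le N/s$.

Let $B(\delta)=\{t\in\frac{2\pi}n\Z\cap(-\pi,\pi]:w(te_1)\le\delta\}$ and $\delta_0=1/(4d)$. On $B(\delta_0)^d$ we have $w\le1/4$, and hence $\hat\kappa\ge1/2$. Therefore $|B(\delta_0)|^d\le4N/s$.

Let $\delta\le\delta_0$ and $k=\lfloor\delta_0/\delta\rfloor$. The $k$-fold sumset of $B(\delta)$ in $\mathbb R$ lies in $(-\pi,\pi)$, so by subadditivity it lies in $B(\delta_0)$. It has at least $k(|B(\delta)|-1)+1$ elements. Thus
\[
|B(\delta)|-1\lesssim\delta(N/s)^{1/d}.
\]
Now suppose $w(\theta)\le\delta\le\delta_0/2$. The vector $2\theta_ie_i$ is the sum of $\theta$ and a reflection of $\theta$, so $2\theta_i\in B(2\delta)$ for every $i$. Consequently
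\begin{equation}\label{eq:count}
\#\{\theta\ne0:w(\theta)\le\delta\}\le|B(2\delta)|^d-1\le2^d(|B(2\delta)|-1)^d\lesssim\delta^dN/s.
\end{equation}
This has two consequences:
\[
\min_{\theta\ne0}w(\theta)^2\gtrsim(s/N)^{2/d}\ge s/N,\qquad
\sum_{\theta\ne0}\frac{\hat\kappa(\theta)^2}{w(\theta)^2}\lesssim\gamma_n\frac Ns.
\]
For the second, use Parseval's identity where $w>\delta_0/2$, and elsewhere sum \eqref{eq:count} over dyadic $\delta\gtrsim1/n$.

Let $a$ be the mean of $g$. The first bound gives $\frac sN\sum_x(g(x)-a)^2\lesssim\cD_\kappa(g)+\cD(g)$. The second and Cauchy--Schwarz give $s(\sum_z\kappa(z)g(z)-a)^2\lesssim\gamma_n(\cD_\kappa(g)+\cD(g))$. Since $\frac sN\sum_xg(x)^2=sa^2+\frac sN\sum_x(g(x)-a)^2$, the lemma follows.
\end{proof}

We also need the maximal inequality of Lyons and Zheng \cite{LZ}. If $Y$ is a stationary reversible finite Markov chain with generator $\cL_Y$, then
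\begin{equation}\label{eq:LZ}
\E\Big[\sup_{t\le T}|F(Y_t)-F(Y_0)|^2\Big]\le18\,T\,\E[-F(Y_0)\,\cL_YF(Y_0)].
\end{equation}
Indeed, $2(F(Y_t)-F(Y_0))$ is the difference of increments of the Dynkin martingales of $Y$ and of its time reversal, and Doob's inequality applies to both.

\begin{proof}[Proof of Proposition~\ref{pr:range}]
Let $f\ge0$ be a minimiser for $\lambda$, and let $g=\bar f$. After averaging the eigenfunction $f$ over the symmetries fixing $0$, we may assume that $g$ is symmetric.

Write $\cR=\cR[0,1/\mu]$ and $\omega=(\eta_t)_{t\le1/\mu}$. Let $\P_x^\omega$ be the law of the walk from $x$ given $\omega$, and set
\[
Q_y=\sum_x\P_x^\omega(y\in\cR),\qquad
D_y=\sup_{t\le1/\mu}|f(y,\eta_t)-g(y)|,\qquad
U=D_{X_0}+\sup_{t\le1/\mu}|f(M_t)-f(M_0)|.
\]
Translation invariance gives $\E[Q_y]=r$. Apply \eqref{eq:LZ} to the environment and to the full system, and use \eqref{eq:basic}. This gives
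\[
\sum_y\E[D_y^2]+\sum_x\E_{x,\pi_p}[U^2]\lesssim\cE(f)/\mu.
\]

If $0\in\cR$, then $|g(X_0)|\le U$, because $f(M_{\sigma_0})=0$. Hence
\begin{equation}\label{eq:anchor}
\sum_x\P_{x,\pi_p}(0\in\cR)\,g(x)^2\lesssim\cE(f)/\mu.
\end{equation}
Similarly, $|g(y)-g(X_0)|\le U+D_y$ for every $y\in\cR$. Let $k(z)=\E_{0,\pi_p}[\one\{z\in\cR\}/\max\{|\cR|,Q_z\}]$. By translation invariance,
\begin{equation}\label{eq:kernel}
\cD_k(g)=\sum_x\E_{x,\pi_p}\sum_{y\in\cR}\frac{(g(y)-g(x))^2}{\max\{|\cR|,Q_y\}}
\le2\sum_x\E_{x,\pi_p}[U^2]+2\sum_y\E[D_y^2]\lesssim\frac{\cE(f)}\mu.
\end{equation}
Here we bounded the denominator below by $|\cR|$ in the terms with $U$, and by $Q_y$ in the terms with $D_y$.

We now write $k$ as a mixture of spread-out measures. Under $\P_{0,\pi_p}$ define
\begin{align*}
\xi_1(z)&=\one\{z\in\cR,\ Q_z\le|\cR|\},&Z_1&=|\cR|,\\
\xi_2(z)&=\P_{-z}^\omega(0\in\cR,\ |\cR|<Q_0),&Z_2&=Q_0.
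\end{align*}
These random measures have atoms at most $1$ and total masses $|\xi_i|\le Z_i$, and $\E[Z_i]=r$. Translation invariance gives
\[
\E[\xi_1(z)+\xi_2(z)]=\P_{-z,\pi_p}(0\in\cR),\qquad \E[\xi_1(z)/Z_1+\xi_2(z)/Z_2]=k(z).
\]
Summing the first identity over $z$, we can choose $i$ with $\E|\xi_i|\ge r/2$. Then $\E[|\xi_i|;\,|\xi_i|\ge Z_i/4]\ge r/4$. On the event $\{|\xi_i|\ge Z_i/4\}$, Lemma~\ref{le:fourier} with $s=|\xi_i|$ and $\kappa=\xi_i/s$ gives
\[
\frac{|\xi_i|}N\sum_xg(x)^2\lesssim\sum_z\xi_i(z)g(z)^2+\gamma_n\big(\cD_{\xi_i/Z_i}(g)+\cD(g)\big).
\]
Take expectations over this event and use \eqref{eq:basic}, \eqref{eq:anchor} and \eqref{eq:kernel}. We get $\frac rN\sum_xg(x)^2\lesssim\gamma_n\cE(f)/\mu$. Finally, $\|f\|^2\le\sum_xg(x)^2+\cE(f)/\mu$ and $r\le N$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:all}]
Combine Proposition~\ref{pr:range} with $H\le1/\lambda$, Lemma~\ref{le:start} and $r\le N$.
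\end{proof}

\subsection{The supercritical regime}\label{sec:super}

Fix $p>p_c$, and let $\vartheta>0$ be the density of the infinite cluster of $\Z^d$. We write $\cC(x)$ for the open cluster of $x$. On $\Z^d$, each of the following events has probability at most $Ce^{-ck}$:
\begin{itemize}
\item $\cC(0)$ is finite and not contained in $[-k,k]^d$;
\item the infinite cluster misses $[-k,k]^d$;
\item some two vertices of $[-k,k]^d$ are connected, but not by an open path of length at most $Ck$.
\end{itemize}
These estimates are collected in \cite[Section 2]{GM}. The last is due to Antal and Pisztora \cite{AP}.

We use a local version of the projection onto the infinite cluster from \cite{GM}. Let $L=\lceil(\log n)^2\rceil$. Call $x$ \emph{anchored} if $|\cC(x)|>(2L+1)^d$, and let $\cA$ be the set of anchored vertices. The event $\{x\in\cA\}$ is increasing and depends only on edges within distance $L^C$ of $x$. Its probability is at least $\vartheta$.

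Let $a(z)$ be the anchored vertex nearest to $z$, with ties broken by a fixed translation-invariant rule. For an edge $b=zz'$ let $P_b$ be a shortest open path from $a(z)$ to $a(z')$. Let $\ell_b$ be the maximum of $|P_b|$, $|a(z)-z|$ and $|a(z')-z'|$, with $\ell_b=\infty$ if there is no such path.

For $k\le L$ the event $\{\ell_b\le k\}$ depends only on edges within distance $L^C$ of $b$, so its probability can be computed on $\Z^d$. There, a given vertex is anchored with a finite cluster with probability at most $Ce^{-cL}$. The second and third estimates above then yield
\begin{equation}\label{eq:ell}
\P(\ell_b>k)\le Ce^{-ck},\qquad k\le L.
\end{equation}
Let $G$ be the event that $\ell_b\le L$ for all $b$ and that $|\cA|\ge\vartheta N/2$. By \eqref{eq:ell} and Chebyshev's inequality, $\P(G^c)\lesssim N^{-1/2}$. By Harris' inequality, for all $x,y$,
\begin{equation}\label{eq:harris}
\P(G\cap\{x,y\in\cA\})\ge\vartheta^2/2.
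\end{equation}
Given $f$, put $F_\eta(z)=f(a(z),\eta)$. On $G$ every $P_b$ has length at most $L$, and every edge lies on at most $L^C$ of these paths. Hence
\begin{equation}\label{eq:project}
\cD(F_\eta)\le L^C\cE_\eta(f)\qquad\text{on }G.
\end{equation}

\begin{proposition}\label{pr:super}
For $d\ge2$ and $p>p_c$ we have $1/\lambda\lesssim\gamma_nN+1/\mu$ and $\trel\lesssim n^2L^C+1/\mu$.
\end{proposition}

\begin{proof}
Fix $x\ne0$. Let $I$ be a unit flow from $0$ to $x$ on the full torus with $\sum_bI(b)^2\lesssim\gamma_n$. On $G$, regard each $P_b$ as a unit flow. Then $J=\sum_bI(b)P_b$ is a unit flow from $a(0)$ to $a(x)$ along open edges.

If $P_b$ and $P_{b'}$ meet, then $b$ and $b'$ are within distance $4\max\{\ell_b,\ell_{b'}\}$. So \eqref{eq:ell} gives
\[
\E\Big[\sum_eJ(e)^2;\,G\Big]\le\sum_{b,b'}|I(b)I(b')|\,\E\big[|P_b\cap P_{b'}|;\,G\big]
\lesssim\sum_{b,b'}|I(b)I(b')|\,e^{-c\operatorname{dist}(b,b')}\lesssim\gamma_n.
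\]
By \eqref{eq:harris} and Markov's inequality, the event $G_x=G\cap\{0,x\in\cA\}\cap\{\sum_eJ(e)^2\le C\gamma_n\}$ has probability at least $\vartheta^2/4$ when $C$ is large.

Let $f(0,\cdot)=0$. On $G_x$, Cauchy--Schwarz gives $f(x,\eta)^2\le C\gamma_n\cE_\eta(f)$. Therefore
\[
\tfrac14\vartheta^2\bar f(x)^2\le2\E[f(x,\eta)^2;\,G_x]+2\Var f(x,\cdot)\lesssim\gamma_n\cE(f)+\Var f(x,\cdot).
\]
Summing over $x$ and using \eqref{eq:basic} proves the first claim.

For arbitrary $f$, \eqref{eq:harris} gives in the same way
\[
(\bar f(x)-\bar f(y))^2\lesssim\E[(F_\eta(x)-F_\eta(y))^2;\,G]+\Var f(x,\cdot)+\Var f(y,\cdot).
\]
Sum over $x,y$ and divide by $N$. The Poincar\'e inequality on $V$, \eqref{eq:project} and \eqref{eq:basic} give the second claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:super}]
Combine Proposition~\ref{pr:super} with Lemma~\ref{le:start}.
\end{proof}

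\section{Cover time lower bound}\label{sec:lower}

Both of our lower bounds use the following form of the second moment method.

\begin{lemma}\label{le:second}
Let $A\subset V$. Let $(W_y)_{y\in A}$ be random variables with $0\le W_y\le|A|/100$ and $W_y=0$ on $\{\sigma_y\le t\}$. Suppose that $3/4\le\E[W_y]\le1$, and that $\E[W_yW_z]\le1.01$ for $y\ne z$. Then $\P(\taucov>t)\ge1/2$.
\end{lemma}

\begin{proof}
The sum $\sum_yW_y$ has mean at least $\frac34|A|$ and second moment at most $1.02|A|^2$. By Cauchy--Schwarz it is positive with probability at least $1/2$.
\end{proof}

Fix an integer $k$ and consider the \emph{blocks} $[j/\mu,(j+1)/\mu]$ for $0\le j<k$. Let $I_y$ be the set of blocks in which $X$ visits $y$ or a neighbour of $y$. For a set $I$ of blocks, let $\Iso_y(I)$ be the event that all edges at $y$ are closed throughout the blocks in $I$. A closed edge is closed at any given later time with probability at least $1-p$. It stays closed for time $1/\mu$ with probability $e^{-p}$. Hence
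\begin{equation}\label{eq:iso}
\P(\Iso_y(I))\ge q^{|I|},\qquad q:=(\eps/e)^{2d}.
\end{equation}
If $X_0\ne y$ and $\Iso_y(I_y)$ occurs, then $\sigma_y>k/\mu$.

For $S\subset V$, let $X^S$ be the walk with the same starting point and the same jump attempts as $X$, but which treats the edges touching $S$ as closed. It is independent of the evolution of those edges, and $m$ is reversible for $(X^S,\eta)$. Define $I_y^S$ from $X^S$ as $I_y$ was defined from $X$.

\begin{lemma}\label{le:delete}
Let $(I(y))_{y\in S}$ be deterministic sets of blocks. On $\bigcap_{y\in S}\Iso_y(I(y))$, the events $\{I_y=I(y)\ \forall y\in S\}$ and $\{I_y^S=I(y)\ \forall y\in S\}$ coincide almost surely, and on them $X=X^S$ up to time $k/\mu$. Moreover,
\begin{equation}\label{eq:exposure}
\E\big[|I_y^{\{y\}}|\big]\lesssim kr/N.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the walks separate before time $k/\mu$. At the first such time, $X$ crosses an open edge at some $y\in S$. Just before it, both walks are at $y$ or at a neighbour of $y$. So the current block belongs to both $I_y$ and $I_y^S$. On either event it then belongs to $I(y)$, which contradicts $\Iso_y(I(y))$. This proves the first claim.

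By stationarity it suffices to prove \eqref{eq:exposure} for $k=1$. The first claim, independence and \eqref{eq:iso} give $q\,\P(I_y^{\{y\}}\ne\emptyset)\le\P(I_y\ne\emptyset)\le(2d+1)r/N$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:all}]
Let $A$ be a set of at least $N/(2d+1)$ pairwise non-adjacent vertices. Let $K=\lfloor\log N/(2\log(1/q))\rfloor$ and $k=\lfloor c_*KN/r\rfloor$, where $c_*$ is a small constant. Define
\[
W_y=\sum_{I:\,|I|\le K}\frac{\one\{X_0\ne y,\ I_y=I\}\,\one_{\Iso_y(I)}}{\P(\Iso_y(I))}.
\]
At most one term is nonzero, so $W_y\le q^{-K}\le\sqrt N$. Also $W_y=0$ on $\{\sigma_y\le k/\mu\}$.

Distinct vertices of $A$ have disjoint sets of incident edges. Hence Lemma~\ref{le:delete} and independence give, for every $S\subset A$,
\[
\E\Big[\prod_{y\in S}W_y\Big]=\P\big(X_0\notin S,\ |I_y^S|\le K\ \forall y\in S\big)\le1.
\]
By \eqref{eq:exposure} and Markov's inequality, $\E[W_y]\ge1-1/N-Cc_*\ge3/4$. Lemma~\ref{le:second} now yields $\tcov\ge k/(2\mu)\gtrsim N\log n/(\mu r)$.

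It remains to bound $H$. We have $\P(\sigma_0\le j/\mu)\le jr/N$ for integers $j\ge1$, so $H\ge\lfloor N/(2r)\rfloor/(2\mu)$. Isolating $0$ during the first block gives $H\ge q/(2\mu)$. Together these give $H\gtrsim N/(\mu r)$.
\end{proof}

\section{Lower bound for $d=2$}\label{sec:d2}

In the plane we take $W_y$ to be the density of a Doob transform that never visits $y$.

\begin{proposition}\label{pr:d2}
For $d=2$ and all $p$ and $\mu$, we have $\tcov\ge cn^2(\log n)^2$ with an absolute constant $c>0$.
\end{proposition}

\begin{proof}
For a nonzero function $h\colon V\to[0,1]$ let
\[
W^h=h(X_0)h(X_t)\exp\Big(-\int_0^t\frac{\cL h}h(M_s)\,ds\Big)\one\{h(X_s)>0\ \forall s\le t\}.
\]
Consider the chain obtained from $M$ by multiplying the rate of each jump $x\to x'$ by $h(x')/h(x)$. It is reversible with respect to $h^2m$. The law of its stationary version on $[0,t]$ has density $W^h/m(h^2)$ with respect to $\P$. In particular $\E[W^h]=m(h^2)$.

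Let $A$ be a set of at least $cn$ vertices at mutual distances at least $3\sqrt n$. For $y\in A$ let
\[
h_y(x)=\min\Big\{1,\frac{\log(1+|x-y|)}{\log(1+\sqrt n)}\Big\},\qquad W_y=\frac{W^{h_y}}{m(h_y^2)}.
\]
Then $m(h_y^2)=1-O(1/n)$ and $\cE(h_y)\le\cD(h_y)\le C/\log n$. Also $W_y=0$ on $\{\sigma_y\le t\}$.

For $y\ne z$ there is no edge across which both $h_y$ and $h_z$ change. So $\cL(h_yh_z)=h_y\cL h_z+h_z\cL h_y$, and $W^{h_y}W^{h_z}=W^{h_yh_z}$. Hence $\E[W_yW_z]\le1+O(1/n)$.

By stationarity of the transformed chain,
\[
\E[W_y\log W_y]\le-\log m(h_y^2)+t\,\frac{\cE(h_y)}{\|h_y\|^2}\le1+\frac{Ct}{n^2\log n}.
\]
Take $t=c_*n^2(\log n)^2$ with $c_*$ small. Since $w\log w\ge-1$, we get
\[
\E[W_y;\,W_y>\sqrt n]\le\frac{2+Cc_*\log n}{\frac12\log n}\le\frac14.
\]
Lemma~\ref{le:second} therefore applies to the variables $W_y\one\{W_y\le\sqrt n\}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:super}]
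Theorem~\ref{th:all} and $r\le\min\{N,2/\mu\}$ give $\tcov\gtrsim(N+1/\mu)\log n$. For $d=2$ we combine this with Proposition~\ref{pr:d2}.
\end{proof}

\section{Gumbel fluctuations for $d\ge3$}\label{sec:gumbel}

In this section we assume the hypotheses of Theorem~\ref{th:gumbel}. The constant $\beta\le1/2$ is chosen in Lemma~\ref{le:far}. By translation invariance, $\taucov$ has the same law under $\P_{0,\pi_p}$ as under $\P$.

By Theorem~\ref{th:all}, $H\asymp N/(\mu r)$, so $\trel/H\lesssim rn^{2-d}$. The three cases give the following bounds.
\begin{itemize}
\item In case (a), clusters have exponential tails \cite{Gri} and $r\lesssim1$. Indeed, as observed in \cite{PSS}, the edges that are open at some time in an interval of length $c/\mu$ form a subcritical percolation when $c$ is small.
\item In case (b), Proposition~\ref{pr:super} gives $H\asymp N$ and $\trel/H\lesssim n^{2-d}L^C+1/(\mu N)$.
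\item In case (c), $r\le2n^\beta$.
\end{itemize}
In every case $\trel\log n=o(H)$. Let $H^*=\max_{x,\eta}\E_{x,\eta}[\sigma_0]$. Lemma~\ref{le:start} gives $H^*\le t_1+H+N^{-2}H^*$, so
\begin{equation}\label{eq:Hstar}
H\le\thit\le H^*=(1+o(1))H.
\end{equation}

\subsection{Equilibrium measures}

For $y\in V$ define
\[
\phi_y(x,\eta)=1-\frac{\E_{x,\eta}[\sigma_y]}H,\qquad
\rho_y(\eta)=\frac1N\Big(1+\frac1{2d}\sum_{z\sim y}\eta(yz)\,\E_{z,\eta}[\sigma_y]\Big).
\]
Then $\phi_y\le1$, $\phi_y(y,\cdot)=1$ and $m(\phi_y)=0$. Applying the generator gives $-\cL\phi_y=(N\rho_y\one\{x=y\}-1)/H$. Hence $\nu_y=\delta_y\times(\rho_y\pi_p)$ is a probability measure, and for all $f$,
\begin{equation}\label{eq:equil}
\cE(\phi_y,f)=\frac NH\big(\nu_y(f)-m(f)\big).
\end{equation}
In particular $\cE(\phi_y)=N/H$. We put
\[
\Gamma(x,y)=\nu_x(\phi_y)=\frac HN\cE(\phi_x,\phi_y).
\]
This function is symmetric in $x,y$, is translation invariant, and equals $1$ on the diagonal.

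The density $\rho_y$ satisfies
\begin{equation}\label{eq:rho}
\rho_y\lesssim\frac HN\min\big\{1,\ \mu|\cC(y)|^3\big\}.
\end{equation}
The first bound follows from \eqref{eq:Hstar}. For the second, let $|\cC(y)|=k$. In the frozen cluster, the mean hitting time of $y$ is at most $2dk^2$ by the commute time identity. An edge touching the cluster is refreshed before that hitting time with probability at most $2dk\mu\cdot2dk^2$. So $\E_{z,\eta}[\sigma_y]\lesssim k^2+k^3\mu H^*$ for $z\in\cC(y)$. Since $\mu H\gtrsim1$, this proves \eqref{eq:rho}.

The Sobolev inequality on the torus states that $\|g\|_{2d/(d-2)}^2\lesssim\cD(g)$ for mean-zero $g$. With H\"older's inequality it gives, for nonempty $B\subset V$,
\begin{equation}\label{eq:sob}
\frac1{|B|}\sum_{x\in B}|g(x)|\lesssim|B|^{-1/6}\sqrt{\cD(g)}.
\end{equation}
For $p>p_c$ we need a version on the anchored vertices of Section~\ref{sec:super}. For $f\ge0$ let $f^\circ(\eta)=N^{-1}\sum_xf(x,\eta)$. We claim that
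\begin{equation}\label{eq:sobA}
\E\Big[\frac1{|B|}\sum_{x\in B\cap\cA}\Big(f(x,\eta)-\frac2\vartheta f^\circ(\eta)\Big)^+;\,G\Big]\le L^C|B|^{-1/6}\sqrt{\cE(f)}.
\end{equation}
To see this, let $\hat F$ be the mean of $F_\eta$ over $V$. On $G$ we have $F_\eta=f(\cdot,\eta)$ on $\cA$ and $|\cA|\ge\vartheta N/2$. Therefore $\hat F\le\frac2\vartheta(f^\circ+N^{-1}\sum_z|F_\eta(z)-\hat F|)$. Now apply \eqref{eq:sob} to $F_\eta-\hat F$, on $B$ and on $V$, and use \eqref{eq:project}.

\begin{lemma}\label{le:L1}
The quantity $\eps_n:=\trel/H+m(|\phi_0|)$ is $o(1/\log n)$.
\end{lemma}

A direct $L^2$ bound suffices except when $\mu$ is very close to the threshold in (b). There we show that the system started from $\nu_0$ has an essentially bounded density well before time $1/\mu$.

\begin{proof}
We have $m(|\phi_0|)^2\le\|\phi_0\|^2/N\le\trel/H$. This proves the lemma in cases (a) and (c), and in case (b) when $\mu N\ge(\log n)^3$. So assume (b) and $\mu N<(\log n)^3$. It suffices to show that $m(|\phi_0|)\lesssim\trel/H$.

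Let $T$ be an independent exponential time of rate $\alpha=n^{1/4}/N$. Let $\psi$ be the density of $M_T$ with respect to $m$ when $M_0\sim\nu_0$. By reversibility, $(\alpha-\cL)\psi=\alpha N\rho_0\one\{x=0\}$. Testing this equation against $\psi$ and using \eqref{eq:equil},
\[
\cE(\psi)\le\alpha N\nu_0(\psi)\le\alpha N\Big(1+\sqrt{(H/N)\,\cE(\psi)}\Big).
\]
Hence $\sqrt{\cE(\psi)}\lesssim n^{1/4}$.

We claim that for a large constant $C_0$,
\begin{equation}\label{eq:flat}
m\big((\psi-C_0)^+\big)\lesssim n^{-1/5}.
\end{equation}
The function $\psi^\circ$ is the density of $\eta_T$, so $\psi^\circ\le\max\rho_0\lesssim1$. We split the state space into three parts.
\begin{itemize}
\item The states with $\eta\notin G$ carry mass at most $C\P(G^c)\lesssim N^{-1/2}$ under $\psi m$.
\item By \eqref{eq:rho}, the starting vertex is not anchored with probability at most $L^C\mu$. A walker at an anchored vertex stays at anchored vertices until an edge within distance $L^C$ of it is refreshed. So the states with $x\notin\cA$ carry mass at most $L^C(\mu+\mu/\alpha)\le L^Cn^{-1/4}$.
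\item The remaining states contribute at most $L^CN^{-1/6}n^{1/4}\le L^Cn^{-1/4}$ to \eqref{eq:flat}, by \eqref{eq:sobA} with $B=V$.
\end{itemize}
This proves \eqref{eq:flat}.

Let $\chi=\operatorname{sign}\phi_0-m(\operatorname{sign}\phi_0)$ and $v=\int_0^\infty e^{t\cL}\chi\,dt$. Then $-\cL v=\chi$, $m(v)=0$ and $m(v^2)^{1/2}\le\trel$. By Lemma~\ref{le:start}, $\max|v|\lesssim\trel\log n$. Now \eqref{eq:equil}, Dynkin's formula and \eqref{eq:flat} give
\[
H\,m(|\phi_0|)=\nu_0(v)=m(\psi v)+\E_{\nu_0}\int_0^T\chi(M_s)\,ds
\lesssim\trel+n^{-1/5}\trel\log n+\frac1\alpha.
\]
Since $1/\alpha\le1/\mu\le\trel$, the right side is $O(\trel)$.
\end{proof}

\subsection{Hitting times of finite sets}

\begin{lemma}\label{le:sets}
Let $|S|=k$ be fixed, and let $(w_y)_{y\in S}$ be positive weights. Then
\[
\lambda(S)H\le\frac k{(1-k\eps_n)^2},\qquad
\frac1{\lambda(S)H}\le\frac{\sum_{x,y\in S}w_xw_y\Gamma(x,y)}{(\sum_{y\in S}w_y)^2}+\eps_n.
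\]
\end{lemma}

\begin{proof}
The function $f=\min_{y\in S}(1-\phi_y)$ vanishes on $S$. It satisfies $\cE(f)\le\sum_y\cE(\phi_y)=kN/H$ and $m(f)\ge1-k\eps_n$. This gives the first bound.

If $f$ is any function vanishing on $S$, then \eqref{eq:equil} gives $\cE(\sum_yw_y\phi_y,f)=-\frac NH\,m(f)\sum_yw_y$. By Cauchy--Schwarz,
\[
N\,m(f)^2\Big(\sum_yw_y\Big)^2\le H\,\cE(f)\sum_{x,y}w_xw_y\Gamma(x,y).
\]
Combining this with $\|f\|^2\le N\,m(f)^2+\trel\,\cE(f)$ gives the second bound.
\end{proof}

We next bound $\Gamma$ away from $1$ for all pairs, and then show that it is very small for most pairs.

\begin{lemma}\label{le:near}
There is $c_0=c_0(d,p)\in(0,1/2]$ such that $\Gamma(0,y)\le1-c_0$ for all $y\ne0$ and all large $n$.
\end{lemma}

\begin{proof}
Let $T$ be an independent exponential time of rate $\alpha=1/H$. By \eqref{eq:AB} and Lemma~\ref{le:sets}, for $|S|\le2$,
\begin{equation}\label{eq:laplace}
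\P(\sigma_S\le T)=\frac{\lambda(S)H}{1+\lambda(S)H}+o(1).
\end{equation}
For a single vertex this is $1/2+o(1)$. We will show that
\begin{equation}\label{eq:avoid}
\P(\sigma_y\le T<\sigma_0)\ge c.
\end{equation}

Let $\sigma_y'$ be the hitting time of $y$ by $X^{\{0\}}$, and let $\cE'$ be the Dirichlet form of $(X^{\{0\}},\eta)$. The Dirichlet principle for the chain killed at rate $\alpha$ gives
\[
\alpha N\,\P(\sigma_y\le T)=\min\{\cE(\psi)+\alpha\|\psi\|^2:\psi(y,\cdot)=1\}.
\]
The same holds for $\sigma_y'$ with $\cE'$ in place of $\cE$.

Let $\eta^+$ be obtained from $\eta$ by opening all edges with both ends in $[-1,1]^d\setminus\{0\}$. Given $\psi$, set $\tilde\psi(x,\eta)=\psi(x,\eta^+)$ for $x\ne0$, and $\tilde\psi(0,\eta)=\psi(e_1,\eta^+)$. The law of $\eta^+$ has bounded density with respect to $\pi_p$. In $\eta^+$, the neighbours of $0$ are joined by open paths of bounded length that avoid $0$. Hence $\cE(\tilde\psi)+\alpha\|\tilde\psi\|^2\lesssim\cE'(\psi)+\alpha\|\psi\|^2$. It follows that $\P(\sigma_y'\le T)\ge c'>0$.

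Now condition on $T$ and use Lemma~\ref{le:delete} with $k=\lfloor\mu T\rfloor+1$ blocks. By \eqref{eq:exposure} and Theorem~\ref{th:all}, $\E[|I_0^{\{0\}}|]\lesssim(\mu H+1)r/N\lesssim1$. So for a large constant $K$, the event
\[
\big\{X_0\ne0,\ \sigma_y'\le T,\ |I_0^{\{0\}}|\le K\big\}
\]
has probability at least $c'/2$. Given $T$ and the path of $X^{\{0\}}$ on this event, $\Iso_0(I_0^{\{0\}})$ has probability at least $q^K$. When it occurs, $X=X^{\{0\}}$ up to time $T$, and $X$ avoids $0$. This proves \eqref{eq:avoid}.

By \eqref{eq:laplace} and \eqref{eq:avoid}, $\lambda(\{0,y\})H\ge1+c$. On the other hand, consider the test function $f=\min\{1-\phi_0,1-\phi_y\}=1-\phi_0-(\phi_y-\phi_0)^+$. We have $m(f)\ge1-2\eps_n$ and $\cE((\phi_y-\phi_0)^+)\le\cE(\phi_y-\phi_0)=2(1-\Gamma(0,y))N/H$. Thus
\[
\lambda(\{0,y\})H\le(1+o(1))\Big(1+\sqrt{2(1-\Gamma(0,y))}\Big)^2,
\]
and the lemma follows.
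\end{proof}

Put $c_1=c_0/(2-c_0)$, so that $c_1\le1/3$.

\begin{lemma}\label{le:far}
Let $\beta=c_1/10$. There is $\delta_n=o(1/\log n)$ such that the set $B_n=\{y:\Gamma(0,y)>\delta_n\}$ has at most $N^{c_1/3}$ elements for large $n$.
\end{lemma}

\begin{proof}
We show that for every nonempty $B\subset V$,
\begin{equation}\label{eq:avg}
\frac1{|B|}\sum_{y\in B}\nu_y(\phi_0)\le\Lambda|B|^{-1/6}+C_1\big(\eps_n+(\log n)^{-2}\big),
\qquad\Lambda\lesssim n^{3\beta/2},
\end{equation}
for some constant $C_1\ge1$. Take $\delta_n=2C_1(\eps_n+(\log n)^{-2})$ and $B=B_n$. Then \eqref{eq:avg} gives $|B_n|\le\Lambda^6(\log n)^{12}\lesssim n^{9\beta}(\log n)^{12}$, which is enough.

Suppose first that $p<p_c$ or $\mu\ge n^{-\beta}$. By \eqref{eq:rho}, $\E[\rho_y^2]^{1/2}\lesssim1$ in the first case and $\E[\rho_y^2]^{1/2}\lesssim n^\beta$ in the second. In both cases $r\lesssim n^\beta$. We have
\[
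\nu_y(\phi_0)\le\bar\phi_0(y)+\E[\rho_y^2]^{1/2}\big(\Var\phi_0(y,\cdot)\big)^{1/2}.
\]
By \eqref{eq:basic}, both $\cD(\bar\phi_0)$ and $\sum_y\Var\phi_0(y,\cdot)$ are at most $CN/(\mu H)\lesssim r$. Now \eqref{eq:sob} and Cauchy--Schwarz give \eqref{eq:avg}.

It remains to treat case (b) with $\mu<n^{-\beta}$. By \eqref{eq:rho}, $\rho_y\lesssim1$ always, and $\rho_y\le L^Cn^{-\beta}$ when $y\notin\cA$. Since $\phi_0\le1$,
\[
\nu_y(\phi_0)\le L^Cn^{-\beta}+C\P(G^c)+C\,\E\big[|\phi_0(y,\eta)|;\,G\cap\{y\in\cA\}\big].
\]
Apply \eqref{eq:sobA} to $|\phi_0|$, whose energy is at most $N/H\lesssim1$. The average of the last term over $B$ is then at most $C\,m(|\phi_0|)+L^C|B|^{-1/6}$. This gives \eqref{eq:avg}.
\end{proof}

\subsection{The uncovered set}

\begin{proof}[Proof of Theorem~\ref{th:gumbel}]
Let $t=H(\log N+z)$ and $\mathcal U=V\setminus\cR[0,t]$. Call distinct vertices $x,y$ \emph{close} if $x-y\in B_n$. Call a set \emph{separated} if it contains no close pair. Let $Z_k$ be the number of separated $k$-subsets of $\mathcal U$, and let $\cB$ be the event that $\mathcal U$ is not separated.

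For a separated $k$-set $S$, Lemma~\ref{le:sets} with equal weights gives $\lambda(S)H=k+o(1/\log n)$, uniformly in $S$. By \eqref{eq:AB},
\begin{equation}\label{eq:sep}
\P(S\subset\mathcal U)=(1+o(1))N^{-k}e^{-kz}.
\end{equation}
There are $(1+o(1))N^k/k!$ such sets, so $\E[Z_k]\to e^{-kz}/k!$.

We claim that $\E[Z_k;\cB]\to0$ for each $k\ge0$. This expectation is at most the sum of $\P(S\cup\{x,y\}\subset\mathcal U)$ over separated $k$-sets $S$ and close pairs $x,y$. Let $j$ be the number of points of $S$ that are close or equal to $x$ or $y$. For given $j$ there are $O(N^{k-j+1}|B_n|^{j+1})$ terms.

If $j\ge2$, we bound each term by \eqref{eq:sep}. The total is $O(|B_n|^3/N)=o(1)$.

If $j\le1$, let $S'$ be $S$ without these $j$ points. Apply Lemma~\ref{le:sets} to $S'\cup\{x,y\}$, with weight $1$ on $S'$ and weight $1/(2-c_0)$ on $x$ and $y$. By Lemma~\ref{le:near},
\[
\lambda(S'\cup\{x,y\})H\ge k-j+\frac2{2-c_0}-o(1)=k-j+1+c_1-o(1).
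\]
By \eqref{eq:AB} these terms sum to at most $|B_n|^2N^{-c_1+o(1)}=o(1)$. This proves the claim.

In particular $\P(\cB)\to0$. On $\cB^c$ we have $Z_k=\binom{|\mathcal U|}k$, so
\[
\E\Big[\binom{|\mathcal U|}k;\,\cB^c\Big]\to\frac{e^{-kz}}{k!}\qquad\text{for every }k\ge0.
\]
The Bonferroni inequalities, applied on $\cB^c$, now give $\P(\mathcal U=\emptyset)\to\exp(-e^{-z})$. This is the limit law.

The limit law implies $\tcov\ge(1-o(1))H\log N$. Conversely, \eqref{eq:AB} and a union bound give
\[
\E[\taucov]\le\frac{\log N+1}\lambda\le(H+\trel)(\log N+1).
\]
Lemma~\ref{le:start} gives $\tcov\le t_1+\E[\taucov]+N^{-2}\tcov$. Hence $\tcov=(1+o(1))H\log N$, and \eqref{eq:Hstar} completes the proof.
\end{proof}

\end{document}
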